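\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calK}{\mathcal K}
\newcommand{\calP}{\mathcal P}
\newcommand{\cv}{\mathrm{cv}_n}
\newcommand{\CV}{\mathrm{CV}_n}
\newcommand{\Out}{\mathrm{Out}(\F_n)}
\newcommand{\Bo}{B_{\rm out}}
\newcommand{\by}{\overline y}
\newcommand{\from}{\colon}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Convexity of lengths along geodesics in Outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
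We show that any two points of Outer space are joined by a piecewise linear Lipschitz geodesic along which the length of every loop is a convex function of $e^s$, where $s$ is arc length. No other parameter has this property for all pairs of points. We also construct geodesics that vary continuously and equivariantly with their end points, and along which lengths are bounded by linear interpolation. It follows that out-going balls and their non-empty intersections are contractible, and that these balls satisfy a Helly theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$. The Outer space $\CV$ of Culler and Vogtmann \cite{CV} consists of the marked metric graphs of rank $n$ and volume one. Writing $|\alpha|_x$ for the length of a loop $\alpha$ in $x$, its asymmetric Lipschitz metric is
\[
d(x,y)=\log\max_\alpha\frac{|\alpha|_y}{|\alpha|_x}.
\]
A \emph{geodesic} is a path $\gamma$ with $d(\gamma(a),\gamma(b))+d(\gamma(b),\gamma(c))=d(\gamma(a),\gamma(c))$ whenever $a\le b\le c$. Two points are usually joined by many geodesics, and one would like to find one on which all length functions behave well at once.

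Dowdall and Taylor \cite[Proposition 3.2]{DT}, building on work of Bestvina and Feighn \cite{BF}, proved that lengths are coarsely quasi-convex along greedy folding paths. Qing and Rafi \cite[Theorem 1.1]{QR} proved that any $x$ and $y$ are joined by a geodesic, their balanced folding path, on which every loop has length at most $\max(|\alpha|_x,|\alpha|_y)$. They also showed that lengths cannot always be made convex in arc length.

We show that true convexity holds after one universal change of variable. Say that a geodesic $\gamma\from[0,1]\to\CV$ from $x$ to $y$ is \emph{exponentially parametrized} if
\[
e^{d(x,\gamma(\theta))}=1-\theta+\theta\,e^{d(x,y)}\qquad\text{for all }\theta.
\]
For a non-trivial finitely generated subgroup $H\le\F_n$, let $|H|_x$ be the volume of the core of the $H$--cover of $x$. Let $i(\cdot,\cdot)$ denote Guirardel's intersection number \cite{Gu}.

\begin{theorem}\label{Thm:Convex}
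Any two points $x,y\in\CV$ are joined by an exponentially parametrized geodesic $\gamma$ such that, for every loop $\alpha$, the function
\[
\theta\longmapsto|\alpha|_{\gamma(\theta)}
\]
is convex. Moreover, $\gamma$ can be chosen so that:
\begin{enumerate}
\item $|H|_{\gamma(\theta)}$ and $i(\gamma(\theta),z)$ are convex in $\theta$, for every non-trivial finitely generated $H\le\F_n$ and every $z\in\CV$;
\item $\gamma$ is a concatenation of finitely many straight segments in simplices;
\item $\gamma$ is fixed pointwise by every element of $\Out$ that fixes $x$ and $y$.
\end{enumerate}
\end{theorem}

In particular, we have the \emph{chord inequality}
\begin{equation}\label{Eq:Chord}
|\alpha|_{\gamma(\theta)}\le(1-\theta)\,|\alpha|_x+\theta\,|\alpha|_y,
\end{equation}
which contains the theorem of Qing and Rafi. This inequality appears in their proof, for the first segment of a balanced folding path \cite[proof of Theorem 3.1]{QR}, and it can be iterated along such a path. However, it compares a point only with the ends of the path. Convexity says that the same inequality holds on every subsegment.

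A balanced folding path depends on a possibly transfinite sequence of choices. Our second result is that geodesics satisfying \eqref{Eq:Chord} can be chosen for all pairs of points at once, continuously.

\begin{theorem}\label{Thm:Continuous}
There is a continuous $\Out$--equivariant map
\[
\sigma\from\CV\times\CV\times[0,1]\to\CV
\]
such that each $\gamma=\sigma(x,y,\cdot)$ is an exponentially parametrized geodesic from $x$ to $y$ satisfying \eqref{Eq:Chord} for every loop $\alpha$. The same inequality holds for the functions $|H|$ and $i(\cdot,z)$.
\end{theorem}

Qing and Rafi deduced from their theorem that any two points of an out-going ball
\[
\Bo(x,R)=\{z\in\CV\mid d(x,z)\le R\}
\]
are joined by a geodesic inside it. Continuity gives more.

\begin{theorem}\label{Thm:Balls}
Every non-empty intersection of out-going balls is contractible. More generally, so is every non-empty subset of $\CV$ defined by upper bounds on lengths of loops, volumes of subgroups and intersection numbers with given points. If, in a finite family of out-going balls, any $3n-3$ or fewer have a common point, then all of them do.
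\end{theorem}

Both the parameter and the bound in these theorems are optimal, in every rank and at every distance.

\begin{theorem}\label{Thm:Sharp}
For every $D>0$ there are $x,y\in\CV$ with $d(x,y)=D$, and loops $\alpha_1,\alpha_2$ with $|\alpha_1|_x<|\alpha_1|_y$ and $|\alpha_2|_x>|\alpha_2|_y$, for which the following holds. Let $\gamma\from[0,1]\to\CV$ be a geodesic from $x$ to $y$, with any parametrization, that satisfies \eqref{Eq:Chord} for all loops. Then $\gamma$ is exponentially parametrized, and \eqref{Eq:Chord} is an equality for $\alpha_1$ and $\alpha_2$ at all times.
\end{theorem}

We do not know whether one family of geodesics can satisfy Theorems \ref{Thm:Convex} and \ref{Thm:Continuous} simultaneously. The first is proved with a fixed point theorem, which gives no control of the dependence on the end points.

\subsection*{Construction of the geodesics}
We do not fold. An edge of a tree splits $\partial\F_n$ into two clopen sets, so a point of Outer space is a weighted system of such splittings, which we call cuts. Systems of cuts can be averaged. The average of two trees is in general not a tree, because its cuts may cross. But replacing crossing cuts $A,B$ by $A\cap B,A\cup B$ preserves volume and does not increase the length of any loop.

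To obtain geodesics we also need lower bounds for lengths, and uncrossing alone does not preserve these. We therefore group cuts into \emph{packets}, which record a Lipschitz map to the target (Section~\ref{Sec:Packets}). In Section~\ref{Sec:Uncrossing} we show that uncrossing packets converges to a tree which depends continuously on the initial data. This provides midpoints, and repeated subdivision proves Theorem~\ref{Thm:Continuous}. For Theorem~\ref{Thm:Convex} we use Brouwer's theorem to find a chain of trees, each of which is a midpoint of its two neighbours.

\subsection*{Related ideas}
Describing free splittings by clopen sets is standard; see \cite[Section 1.4]{HM}. Uncrossing is a classical device in combinatorial optimization and in the theory of structure trees. We use Dunwoody's construction of a tree from nested sets \cite{Du}, and an inequality for crossing numbers due to Dunwoody and Kr\"on \cite{DK,Kr}. Uncrossing is a relative of the surgery of spheres in Hatcher's contraction of the sphere complex \cite{Ha}. Replacing the points of a chain by midpoints recalls Birkhoff's curve shortening and the straightening of bicombings in \cite{DL}. Continuous contractions of Outer space by folding go back to Skora; see \cite{GL}.

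\subsection*{Comparison with Teichm\"uller space}
Hyperbolic lengths are convex along earthquake paths \cite{Ke}. They are also convex in shearing coordinates \cite{BBFS}, and hence convex in $e^s$ along Thurston's stretch lines. Theorem~\ref{Thm:Convex} is an analogue of the last fact. The difference is that a single stretch line does not join an arbitrary pair of points.

\subsection*{Conventions}
Theorem numbers in \cite{QR} and \cite{DT} refer to the arXiv versions.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Outer space and the Lipschitz metric}
Let $\cv$ be the space of free minimal isometric actions of $\F_n$ on metric simplicial trees without vertices of degree two. For $z\in\cv$, we write $T_z$ for the tree, $|z|$ for the volume of the quotient graph, and $\hat z=z/|z|\in\CV$. We write $z\ge z'$ if $|\alpha|_z\ge|\alpha|_{z'}$ for all $\alpha$. The space $\CV$ is a locally finite union of open simplices and has dimension $3n-4$. We use the following facts from \cite[Sections 3 and 4]{FM}.
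\begin{itemize}
\item[(F1)] The maximum defining $d(x,y)$ is attained on a finite set of loops that depends only on $x$. If $z\ge z'$, there is an equivariant $1$--Lipschitz map $T_z\to T_{z'}$ that is linear on edges.
\item[(F2)] The sum $d(x,y)+d(y,x)$ is a proper metric inducing the usual topology.
\end{itemize}
The function $d$ is therefore continuous, and it vanishes only on the diagonal. So, on a compact set, $d(y,x)$ tends to zero uniformly as $d(x,y)$ does.

\subsection{Cuts}
Let $\partial=\partial\F_n$, which is the space of ends of every $T_z$. Each $\alpha\ne1$ acts on $\partial$ with north--south dynamics and fixed points $\alpha^\pm$. The pairs $(\alpha^+,\alpha^-)$ are dense in $\partial\times\partial$.

A \emph{cut} is a clopen set $A\subset\partial$ other than $\emptyset$ and $\partial$. It \emph{splits} a set $Z$ if both $A$ and $A^c$ meet $Z$. By north--south dynamics, no $g\neq1$ sends $A$ to $A$ or to $A^c$. Let $[A]$ be the class of $A$ up to translation and complementation, and let $\calC$ be the countable set of classes. The group $\Out$ acts on $\calC$. Two cuts $A,B$ \emph{cross} if all four of their \emph{corners} $A\cap B$, $A\cap B^c$, $A^c\cap B$, $A^c\cap B^c$ are non-empty. Put
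\[
\cro([A],[B])=\#\{g\in\F_n\mid gB\text{ crosses }A\}.
\]

A \emph{system} is a function $\mu\from\calC\to[0,\infty)$, which we also write as a formal sum of classes. We use the $\ell^1$--norm $\|\cdot\|$ on differences of systems, and put $|\mu|=\sum_c\mu(c)$. Functions on $\calC$ are extended linearly to systems, and $\cro$ is extended bilinearly.

The ends lying in front of an oriented edge of $T_z$ form a cut. We identify $z\in\cv$ with the system that assigns to the class of each edge its length. Then $|z|$ is still the volume, $\cro(z,z)=0$, and $\|\cdot\|$ induces the usual topology on $\cv$. A product of two edges lies in Guirardel's core exactly when their cuts cross, so $i(z,z')=\cro(z,z')$.

\begin{lemma}\label{Lem:Finite}
For $z\in\cv$ put $w_z(c)=1+\sum_{e\in\supp z}\cro(c,e)$. Then
\[
\cro(c,c')\le w_z(c)\,w_z(c')<\infty,
\]
and for each $R$ only finitely many classes satisfy $w_z(c)\le R$.
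\end{lemma}

\begin{proof}
Given a cut $A$, let $K_A\subset T_z$ be a minimal non-empty finite subtree such that $\one_A$ is constant on the ends of each component of $T_z\setminus K_A$. Every edge of $K_A$ crosses $A$. Otherwise $\one_A$ would be constant on one side of that edge, and we could delete the edge together with that side. So $K_A$ has at most $w_z([A])$ vertices.

Suppose that $K_A$ and $gK_B$ are disjoint. Then $\partial$ is the union of a set on which $\one_A$ is constant and a set on which $\one_{gB}$ is constant, so $A$ and $gB$ do not cross. As the action is free, $\cro([A],[B])$ is at most the product of the numbers of vertices of $K_A$ and $K_B$. This proves the finiteness and the inequality. Finally, there are finitely many subtrees of bounded size up to translation, and each is $K_A$ for finitely many $A$.
\end{proof}

From now on $w$ denotes $w_z$ for one fixed $z$.

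\subsection{Submodular functions}
Call $f\from\calC\to[0,\infty)$ \emph{submodular} if
\begin{equation}\label{Eq:Sub}
f[A\cap B]+f[A\cup B]\le f[A]+f[B]\qquad\text{whenever $A$ and $B$ cross.}
\end{equation}
For finitely supported systems, write $\mu'\preceq\mu$ if $|\mu'|=|\mu|$ and $f(\mu')\le f(\mu)$ for every submodular $f$. This relation is transitive, $\Out$--invariant and preserved by non-negative linear combinations.

Let $H\le\F_n$ be non-trivial and finitely generated, with limit set $\Lambda H$. Define
\[
\ell_H[A]=\#\{Hg\mid gA\text{ splits }\Lambda H\},
\]
and write $\ell_\alpha$ when $H=\langle\alpha\rangle$. This number is finite, because $gK_A$ must meet the minimal subtree of $H$, on which $H$ acts cocompactly. An edge of $T_z$ lies in that subtree exactly when its cut splits $\Lambda H$. Thus $\ell_H(z)=|H|_z$ and $\ell_\alpha(z)=|\alpha|_z$ for $z\in\cv$.

For a class $e$ with $\cro(e,e)=0$, we also define the \emph{signed length}
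\[
h_e(\mu)=\mu(e)-\cro(\mu,e).
\]
If $z\in\cv$, then $h_e(z)=z(e)$ when $e$ is an edge of $z$, and $h_e(z)\le0$ otherwise.

\begin{lemma}\label{Lem:Sub}
The functions $\ell_H$, $\cro(\cdot,c)$, $w$ and $1-h_e$ on $\calC$ are submodular. For $f=\cro(\cdot,c)$ and $[A]=c$, the two sides of \eqref{Eq:Sub} differ by at least one.
\end{lemma}

\begin{proof}
Let $A$ and $B$ cross. If one of them does not split a set $Z$, then one of $A\cap B$ and $A\cup B$ does not split $Z$. If neither splits $Z$, then neither $A\cap B$ nor $A\cup B$ does. Summing over cosets gives \eqref{Eq:Sub} for $\ell_H$.

The next argument is that of \cite[Lemmas 3.1 and 3.2]{Kr}. Let $C$ be a cut that does not cross $A$. Then $C$ or $C^c$ lies in $A$ or in $A^c$, so $C$ fails to cross $A\cup B$ or fails to cross $A\cap B$. The same holds with $B$ in place of $A$. Suppose that $C$ crosses neither $A$ nor $B$. It cannot happen that $C$ lies in a side of $A$ and $C^c$ in a side of $B$, or vice versa, since $A$ and $B$ cross. So $C$ or $C^c$ lies in a corner, and $C$ crosses neither $A\cap B$ nor $A\cup B$. Summing over the translates $C$ of a representative of $c$ gives \eqref{Eq:Sub} for $\cro(\cdot,c)$, and hence for $w$. If $[A]=c$, the term $C=A$ contributes $1$ on the right and $0$ on the left.

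Finally, at most one of $[A]$, $[B]$ equals $e$, because $\cro(e,e)=0$. If one does, the gain just found makes up for the loss of one copy of $e$. Hence $1-h_e$ is submodular.
\end{proof}

\subsection{Recognizing trees}
We use Dunwoody's theorem \cite[Theorem 2.1]{Du} in the following form. Let $\calE$ be a non-empty family of pairwise non-crossing cuts that is closed under complementation, and in which only finitely many members lie between any two. Then $\calE$ is canonically the set of oriented edges of a tree, in which $A\subset B$ exactly when some reduced edge path begins with $B$ and ends with $A$.

\begin{lemma}\label{Lem:Tree}
If a system $\mu$ has $\cro(\mu,\mu)=0$ and $\ell_\alpha(\mu)>0$ for all $\alpha\neq1$, then $\mu\in\cv$.
\end{lemma}

\begin{proof}
Let $\calE$ consist of the cuts in a non-empty finite set of classes from $\supp\mu$. Given $A\subset B$ in $\calE$, choose a cut that splits both $A$ and $B^c$. It crosses every cut between $A$ and $B$, so $\calE$ contains finitely many of these by Lemma~\ref{Lem:Finite}. Dunwoody's theorem gives a tree $T$, on which $\F_n$ acts with trivial edge stabilizers and without inversions.

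An edge $A$ lies on the axis of $\alpha$, pointing in the direction of translation, if and only if $\alpha A\subsetneq A$. Since $A$ and $\alpha A$ do not cross, north--south dynamics shows that this is equivalent to $(\alpha^+,\alpha^-)\in A\times A^c$. By density every edge lies on an axis, so $T$ is minimal. If edges $A\subsetneq B$ met at a vertex of degree two, then no member of $\calE$ would split the open set $B\setminus A$. But some translate of $A$ does. So there is no such vertex, and the usual Euler characteristic count shows that $T$ has at most $3n-3$ orbits of edges.

Thus $\supp\mu$ is finite, and we may use all of it. Give the edges the lengths prescribed by $\mu$. The translation length of $\alpha$ is then $\ell_\alpha(\mu)>0$, so $T\in\cv$. By the description of axes and density, the set of ends in front of the edge $A$ is $A$ itself. Hence $T=\mu$.
\end{proof}

\section{Packets}\label{Sec:Packets}

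\begin{definition}
A \emph{packet} is a pair $P=(q,p)$ for which there are cuts $A_1,\dots,A_k$, with $k\ge1$ and repetitions allowed, and a clopen set $Q$, such that
\begin{equation}\label{Eq:Packet}
\one_{A_1}+\dots+\one_{A_k}=\one_Q+\text{constant},\qquad p=[A_1]+\dots+[A_k],\qquad q=[Q].
\end{equation}
Here $[\emptyset]=[\partial]=0$. We call $q$ the \emph{label} and $(A_1,\dots,A_k;Q)$ a \emph{realization} of $P$. The packet is \emph{reducible} if $p=p'+p''$, where $(q,p')$ and $(0,p'')$ are packets, and \emph{irreducible} otherwise.
\end{definition}

Translating all the sets of a realization by one element, or complementing all of them, gives another realization. For every class $c$, both $(c,c)$ and $(0,2c)$ are packets; the second is realized by a cut and its complement.

For a non-negative combination $\nu$ of packets, define systems
\[
S\nu=\sum_{P=(q,p)}\nu(P)\,p,\qquad L\nu=\sum_{P=(q,p)}\nu(P)\,q .
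\]
Splitting repeatedly replaces any packet by a finite sum of irreducible ones, without changing $S$ or $L$. In \eqref{Eq:Packet}, two points separated by $Q$ are separated by some $A_i$. Therefore, writing $|\nu|=\sum_P\nu(P)$,
\begin{equation}\label{Eq:Lower}
\ell_\alpha(L\nu)\le\ell_\alpha(S\nu)\qquad\text{and}\qquad|L\nu|\le|\nu|\le|S\nu|.
\end{equation}

\begin{lemma}\label{Lem:Dickson}
For a finite set $\Sigma\subset\calC$, there are only finitely many irreducible packets $(q,p)$ with $q\in\Sigma\cup\{0\}$ and $\supp p\subset\Sigma$.
\end{lemma}

\begin{proof}
Otherwise infinitely many have the same label $q$ and the same reduction of $p$ modulo $2$. Every infinite subset of $\mathbb N^\Sigma$ contains two comparable elements (Dickson's lemma). So two of these packets have the form $(q,p')$ and $(q,p'+2r)$, with $r\in\mathbb N^\Sigma$ non-zero. Since $(0,2r)$ is a packet, the second is reducible.
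\end{proof}

We say that a system $\mu$ \emph{dominates} $y\in\cv$ if $S\nu=\mu$ and $L\nu=y$ for some finite non-negative combination $\nu$ of irreducible packets. The systems that dominate $y$ form a convex set. By Lemma~\ref{Lem:Dickson}, those supported in a given finite set form a closed polyhedron.

\begin{lemma}\label{Lem:Dominate}
If $z,y\in\cv$ and $z\ge y$, then $z$ dominates $y$. In particular $|z|\ge|y|$.
\end{lemma}

\begin{proof}
Take a $1$--Lipschitz map $\phi\from T_z\to T_y$ as in (F1), and subdivide $T_y$ at the images of the vertices. Let $\epsilon$ be an oriented edge of the subdivision, with cut $Q$, and let $b$ be an interior point of $\epsilon$. The preimage of $b$ consists of finitely many points, each interior to an edge of $T_z$. Orient these edges by pulling back the orientation of $\epsilon$, and let $A_1,\dots,A_k$ be their cuts.

The image of the line from $\xi\in\partial$ to $\eta\in\partial$ is a path from $\xi$ to $\eta$. Counting its passages through $b$ with signs gives
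\[
\one_Q(\eta)-\one_Q(\xi)=\sum_i\big(\one_{A_i}(\eta)-\one_{A_i}(\xi)\big).
\]
So $P_\epsilon=([Q],\sum_i[A_i])$ is a packet. Let $\nu=\sum|\epsilon|\,P_\epsilon$, with one term for each orbit of unoriented edges of the subdivision. Then $L\nu=y$. For an edge $e$ of $z$, the number $S\nu(e)$ is the length of $\phi(e)$, which is at most $z(e)$. Make up the difference with a multiple of $(0,2e)$, and split all packets into irreducible ones.
\end{proof}

Two packets $P=(q,p)$ and $P'=(q',p')$, possibly equal, are \emph{in conflict} if $\cro(p,p')>0$ and $\cro(q,q')=0$. The next lemma shows that a conflict can be resolved without losing either volume or labels.

\begin{lemma}\label{Lem:Exchange}
If $P=(q,p)$ and $P'=(q',p')$ are in conflict, there is a finite sum $O$ of irreducible packets, with positive integer coefficients, such that
\begin{equation}\label{Eq:Outcome}
LO=q+q',\qquad SO\preceq p+p',\qquad\cro(SO,p)\le\cro(p+p',p)-1.
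\end{equation}
There are only finitely many such sums.
\end{lemma}

\begin{proof}
Choose realizations $(A_1,\dots;Q)$ of $P$ and $(B_1,\dots;Q')$ of $P'$ such that $A_1$ crosses $B_1$. Since $\cro(q,q')=0$, after complementing realizations we may assume that $Q\subset Q'$. Put
\[
u=\sum_i\one_{A_i}+\sum_j\one_{B_j}=\one_Q+\one_{Q'}+\text{constant}.
\]
The sets $\{u\ge j\}$, $j\in\mathbb Z$, equal $Q'$ and $Q$ for two consecutive values of $j$, and are $\partial$ or $\emptyset$ for all the others.

In the list of all the $A_i$ and $B_j$, repeatedly replace two crossing cuts by their intersection and union, starting with $A_1$ and $B_1$. The sum of the indicator functions remains $u$. The process ends: the cuts stay in a finite Boolean algebra, and $\sum m(C)^2$ increases strictly at each step, where $m$ is a probability measure of full support on $\partial$. We reach a list $C_1,\dots,C_k$ of pairwise non-crossing cuts. By Lemma~\ref{Lem:Sub}, the system $\sum_i[C_i]$ satisfies the two conditions on $SO$ in \eqref{Eq:Outcome}. It remains to divide the list into packets.

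Fix $\xi\in\partial$, and let $D_i$ be whichever of $C_i$, $C_i^c$ misses $\xi$. Then $\one_{C_i}=\varepsilon_i\one_{D_i}+\text{constant}$, with $\varepsilon_i=\pm1$. Any two of the $D_i$ are disjoint or contained one in the other. Order them so that larger sets come first, and put
\[
u_i=u(\xi)+\sum_{l\le i}\varepsilon_l\one_{D_l}.
\]
Thus $u_0$ is constant, $u_k=u$, and $u_{i-1}$ is constant on $D_i$. In passing from $u_{i-1}$ to $u_i$, exactly one superlevel set changes, say the one at level $j(i)$, and its indicator function changes by $\varepsilon_i\one_{D_i}$. Hence, for each $j$,
\[
\sum_{i\,:\,j(i)=j}\one_{C_i}=\one_{\{u\ge j\}}+\text{constant}.
\]
So the non-empty groups $\{C_i\mid j(i)=j\}$ realize packets, and their labels add up to $q+q'$. Splitting them into irreducible packets gives $O$.

For any $O$ satisfying \eqref{Eq:Outcome}, the labels lie in $\{q,q',0\}$ and $w(SO)\le w(p+p')$. By Lemma~\ref{Lem:Finite} there are finitely many possibilities.
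\end{proof}

Let $O(P,P')$ be the average of all the sums $O$ that satisfy \eqref{Eq:Outcome}. It also satisfies \eqref{Eq:Outcome}, and it depends $\Out$--equivariantly on $(P,P')$.

\section{The uncrossing map}\label{Sec:Uncrossing}

The goal of this section is the following statement.

\begin{theorem}\label{Thm:Uncross}
To each pair $(\mu,y)$, where $y\in\cv$ and $\mu$ dominates $y$ with $|\mu|\le1$, one can assign $\Out$--equivariantly a point $U(\mu,y)\in\cv$ such that
\[
U(\mu,y)\preceq\mu\qquad\text{and}\qquad U(\mu,y)\ge y.
\]
For each finite $\Sigma\subset\calC$, the map $U$ is continuous on the pairs supported in $\Sigma$.
\end{theorem}

Call a finite non-negative combination $\nu$ of irreducible packets \emph{admissible} if $L\nu\in\cv$ and $|S\nu|\le1$. Let $N(P)$ be the set of irreducible packets in conflict with $P$. We resolve all conflicts simultaneously, by iterating the quadratic map
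\[
\Phi\nu=\nu+\frac12\sum_P\ \sum_{P'\in N(P)}\nu(P)\,\nu(P')\,\big(O(P,P')-P-P'\big).
\]
For $P=(q,p)$ write $w(P)=w(p)$, and put $M(\nu)=\sum_P\nu(P)\,w(P)^2$.

\begin{lemma}\label{Lem:Step}
If $\nu$ is admissible, then so is $\Phi\nu$. Moreover $L\Phi\nu=L\nu$, $S\Phi\nu\preceq S\nu$, and, for every irreducible $P=(q,p)$,
\begin{align}
\cro(S\Phi\nu,p)&\le\cro(S\nu,p)-\tfrac12\,\nu(P)\,\nu(N(P)),\label{Eq:Drop}\\
M(\Phi\nu)&\le M(\nu)+w(S\nu)^2.\label{Eq:Moment}
\end{align}
\end{lemma}

\begin{proof}
The amount subtracted at $P$ is $\nu(P)\,\nu(N(P))$. This is at most $\nu(P)$, since $|\nu|\le1$. So $\Phi\nu\ge0$. The statements about $L$ and $S$, as well as \eqref{Eq:Drop}, follow from \eqref{Eq:Outcome} and the submodularity of $\cro(\cdot,p)$. A sum $O$ as in Lemma~\ref{Lem:Exchange} has integer coefficients, so
\[
M(O)\le w(SO)^2\le\big(w(P)+w(P')\big)^2.
\]
Therefore $M(O(P,P'))-w(P)^2-w(P')^2\le2w(P)w(P')$, and summing gives \eqref{Eq:Moment}.
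\end{proof}

The danger in the iteration is that a definite amount of length escapes into very large packets of very small weight. The linear growth in \eqref{Eq:Moment} rules this out.

\begin{proposition}\label{Prop:Limit}
Let $\nu$ be admissible. Then the systems $\mu_k=S\Phi^k\nu$ converge in norm to a point $z\in\cv$ with $z\preceq S\nu$ and $z\ge L\nu$. Among admissible combinations of a fixed finite set of packets, $z$ depends continuously on $\nu$.
\end{proposition}

\begin{proof}
Put $\nu_k=\Phi^k\nu$, $y=L\nu$ and $C=w(\mu_0)$. All the $\nu_k$ are supported in the set $\calP$ of irreducible packets with label in $\supp y\cup\{0\}$. Two members $(q,p)$ and $(q',p')$ of $\calP$ are in conflict exactly when $\cro(p,p')>0$. By Lemma~\ref{Lem:Step},
\begin{equation}\label{Eq:Bounds}
\sum_P\nu_k(P)\,w(P)\le C\qquad\text{and}\qquad M(\nu_k)\le M(\nu_0)+kC^2.
\end{equation}

\smallskip\noindent\emph{Step 1: a subsequence.}
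By \eqref{Eq:Drop}, the series $\sum_k\nu_k(P)\,\nu_k(N(P))$ converges for each $P$. Choose numbers $a_P>0$ so small that
\[
b_k=\sum_{P\in\calP}a_P\,\nu_k(P)\,\nu_k(N(P))
\]
is summable. Then $kb_k\to0$ along a subsequence. Passing to a further subsequence, assume that $\nu_k$ converges pointwise to some $\nu_\infty$. Limits in Steps 1 and 2 are taken along this subsequence.

If $\nu_\infty(P)>0$, then $k\,\nu_k(N(P))\to0$. By the Cauchy--Schwarz inequality and \eqref{Eq:Bounds},
\begin{equation}\label{Eq:Vanish}
\sum_{P'\in N(P)}\nu_k(P')\,w(P')\le\big(\nu_k(N(P))\,M(\nu_k)\big)^{1/2}\longrightarrow0.
\end{equation}

\smallskip\noindent\emph{Step 2: the limit is a tree.}
Only finitely many $P\in\calP$ have $w(P)\le R$, and the others have total $\nu_k$--weight at most $C/R$. Hence $L\nu_\infty=y$. Let $z=S\nu_\infty$. Then $w(z)\le C$ by Fatou's lemma, and $\ell_\alpha(z)\ge|\alpha|_y>0$ by \eqref{Eq:Lower}. By \eqref{Eq:Vanish}, no two packets in the support of $\nu_\infty$ are in conflict, so $\cro(z,z)=0$. Lemma~\ref{Lem:Tree} now gives $z\in\cv$, and $z\ge y$.

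By Lemmas \ref{Lem:Finite} and \ref{Lem:Dickson}, only finitely many $(q,p)\in\calP$ have $\cro(p,z)=0$. These include the support of $\nu_\infty$. Every other member of $\calP$ lies in $N(P)$ for one of the finitely many $P$ in that support. So pointwise convergence and \eqref{Eq:Vanish} give
\[
\sum_P|\nu_k(P)-\nu_\infty(P)|\,w(P)\longrightarrow0.
\]
Since $\cro(c,e)\le w(c)w(e)$, it follows that $|\mu_k|\to|z|$, and that $h_e(\mu_k)\to h_e(z)=z(e)$ for every edge $e$ of $z$.

\smallskip\noindent\emph{Step 3: stability.}
For a finitely supported system $\mu$, define
\[
\delta(\mu)=|\mu|-|z|+2\sum_{e\in\supp z}\max\big(z(e)-h_e(\mu),\,0\big).
\]
If $\mu'\preceq\mu$, then $\mu'(e)\ge h_e(\mu')\ge h_e(\mu)$ by Lemma~\ref{Lem:Sub}. Therefore
\begin{equation}\label{Eq:Stable}
\|\mu'-z\|=|\mu'|-|z|+2\sum_{e\in\supp z}\max\big(z(e)-\mu'(e),\,0\big)\le\delta(\mu).
\end{equation}
By Step 2, $\delta(\mu_k)\to0$ along the subsequence. Since $\mu_l\preceq\mu_k$ for $l\ge k$, the whole sequence converges to $z$. By Fatou's lemma, $z\preceq\mu_k$ for all $k$.

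Finally, given $\varepsilon>0$, choose $k$ with $\delta(\mu_k)<\varepsilon$. On combinations of a fixed finite set of packets, $S\Phi^k$ is a polynomial map to a finite-dimensional space. So $\delta(S\Phi^k\nu')<\varepsilon$ for all such $\nu'$ close to $\nu$. If $\nu'$ is admissible, its limit $z'$ satisfies $z'\preceq S\Phi^k\nu'$, and \eqref{Eq:Stable} gives $\|z'-z\|<\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Uncross}]
By Lemma~\ref{Lem:Dickson}, the combinations $\nu\ge0$ of irreducible packets with $S\nu=\mu$ and $L\nu=y$ form a non-empty compact convex polytope. Let $\nu(\mu,y)$ be the point of this polytope that minimizes $\sum_P\nu(P)^2$. Define $U(\mu,y)$ to be its limit, given by Proposition~\ref{Prop:Limit}. Both steps are equivariant.

For pairs supported in $\Sigma$, the polytopes are fibres of a single linear map on a finite-dimensional orthant. By Hoffman's theorem \cite{Ho}, the non-empty fibres of such a map vary Lipschitz continuously in the Hausdorff distance. Hence $\nu(\mu,y)$ is continuous on these pairs, and so is $U$.
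\end{proof}

\section{Construction of the geodesics}\label{Sec:Geodesics}

Given $x,y\in\CV$, put
\[
\lambda=e^{d(x,y)},\qquad\by=y/\lambda,\qquad v(t)=1-t+t/\lambda,\qquad E=\{z\in\cv\mid x\ge z\ge\by\}.
\]
Note that $x\ge\by$. For $z\in E$, Lemma~\ref{Lem:Dominate} gives $1/\lambda\le|z|\le1$. So both $d(x,\hat z)$ and $d(\hat z,y)$ are at most $\log\lambda$. By (F2), the closed set $E$ is compact, and it stays in a fixed compact set when $(x,y)$ does. In particular, the edges of all the points of $E$ form a finite set $\Sigma\subset\calC$.

We change parameters by the increasing homeomorphism of $[0,1]$ given by
\begin{equation}\label{Eq:Parameter}
t=\frac{\theta\lambda}{1-\theta+\theta\lambda},\qquad\text{so that}\qquad\frac1{v(t)}=1-\theta+\theta\lambda .
\end{equation}

\begin{lemma}\label{Lem:Geodesic}
Suppose that points $z_t\in\cv$ are given for dyadic $t\in[0,1]$, with $z_0=x$, $z_1=\by$, $|z_t|=v(t)$, and $z_s\ge z_t$ for $s\le t$. Then $t\mapsto z_t$ extends to a continuous path in $E$, and $\gamma(\theta)=\hat z_t$ is an exponentially parametrized geodesic from $x$ to $y$. The paths arising in this way are equicontinuous for $(x,y)$ in a compact set.
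\end{lemma}

\begin{proof}
For dyadic $s\le t$, the relation $z_s\ge z_t$ gives
\[
d(\hat z_s,\hat z_t)\le\log\big(v(s)/v(t)\big).
\]
The bounds for the three intervals $[0,s]$, $[s,t]$ and $[t,1]$ add up to $\log\lambda=d(x,y)$. By the triangle inequality, each is an equality. Since the points lie in a compact set, the remark after (F2) gives uniform continuity and equicontinuity. The equalities persist for the continuous extension, and \eqref{Eq:Parameter} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Convex}]
Let $G$ be the common stabilizer of $x$ and $y$ in $\Out$. Let $\calK$ be the set of $G$--invariant systems $\mu$ supported in $\Sigma$ such that
\[
\mu\text{ dominates }\by,\qquad|\mu|\le1,\qquad\ell_\alpha(\mu)\le|\alpha|_x\ \text{ for all }\alpha.
\]
This is a compact convex subset of $\R^\Sigma$. By Lemma~\ref{Lem:Dominate}, it contains every $G$--invariant point of $E$, including $x$ and $\by$. For $\mu\in\calK$, Theorem~\ref{Thm:Uncross} shows that $U(\mu,\by)$ is a $G$--invariant point of $E$. So $U(\cdot,\by)$ maps $\calK$ continuously into $\calK\cap E$.

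Fix $m\ge2$, and put $\mu_0=x$ and $\mu_m=\by$. By Brouwer's theorem, the map
\[
\calK^{m-1}\to\calK^{m-1},\qquad(\mu_i)_{0<i<m}\longmapsto\Big(U\big(\tfrac12(\mu_{i-1}+\mu_{i+1}),\,\by\big)\Big)_{0<i<m}
\]
has a fixed point. Its entries lie in $E$ and satisfy $\mu_i\preceq\frac12(\mu_{i-1}+\mu_{i+1})$. Consequently $|\mu_i|=v(i/m)$, and the sequence $f(\mu_i)$ is convex for every submodular $f$.

In particular the increments $\ell_\alpha(\mu_{i+1})-\ell_\alpha(\mu_i)$ are non-decreasing in $i$. The last one is non-positive, because $\mu_{m-1}\ge\by$. So all of them are, and
\[
x=\mu_0\ge\mu_1\ge\dots\ge\mu_m=\by.
\]

Now let $m$ run through the powers of two. Since $E$ is compact, along a subsequence the points $\mu_{tm}$ converge to some $z_t\in E$ for every dyadic $t$. Each $f$ is linear on $\R^\Sigma$, so the properties above pass to the limit. Lemma~\ref{Lem:Geodesic} gives a geodesic $\gamma$, and $g(t)=f(z_t)$ is convex on $[0,1]$ for every submodular $f$. With $r=1-\theta+\theta\lambda$ we have
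\[
f(\gamma(\theta))=r\,g(\theta\lambda/r).
\]
The function $(a,r)\mapsto r\,g(a/r)$ is convex because $g$ is, and $(\theta\lambda,r)$ is affine in $\theta$. Hence $f(\gamma(\theta))$ is convex in $\theta$. Taking $f=\ell_\alpha$, $\ell_H$ and $\cro(\cdot,z)$ proves the main assertion and (1). Part (3) holds by construction.

For (2), take $f=1-h_e$ with $e\in\Sigma$. Then $h_e(\gamma(\theta))$ is concave. So the times at which $e$ is an edge of $\gamma(\theta)$ form an interval, on which the length of $e$ is concave. The end points of these finitely many intervals divide $[0,1]$ into pieces, and in the interior of each piece the set of edges is constant. There the edge lengths are concave functions with sum $1$, so they are all affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Continuous}]
Let $z\ge z'$ be points of $\cv$ with $|z|\le1$. Both dominate $z'$, so their average does, and we can define
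\[
\operatorname{mid}(z,z')=U\big(\tfrac12(z+z'),\,z'\big).
\]
By Theorem~\ref{Thm:Uncross},
\[
\operatorname{mid}(z,z')\preceq\tfrac12(z+z')\qquad\text{and}\qquad z\ge\operatorname{mid}(z,z')\ge z'.
\]
This map is equivariant. It is continuous, because only finitely many classes occur as edges in a small neighbourhood of a point of $\cv$.

Put $z_0=x$ and $z_1=\by$. For consecutive dyadic numbers $s<t$ of a given level, define inductively $z_{(s+t)/2}=\operatorname{mid}(z_s,z_t)$. This family satisfies the hypotheses of Lemma~\ref{Lem:Geodesic}; let $\sigma(x,y,\cdot)$ be the resulting geodesic. For each dyadic $t$, the point $z_t$ is a continuous equivariant function of $(x,y)$. Together with equicontinuity, this shows that $\sigma$ is continuous and equivariant.

By induction $z_t\preceq(1-t)x+t\by$ for dyadic $t$, and by continuity this holds for all $t$. Dividing by $v(t)$ and using \eqref{Eq:Parameter}, we obtain
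\begin{equation}\label{Eq:Sigma}
\sigma(x,y,\theta)\preceq(1-\theta)\,x+\theta\,y.
\end{equation}
By Lemma~\ref{Lem:Sub}, this gives all the stated inequalities.
\end{proof}

\section{Out-going balls}\label{Sec:Balls}

\begin{proof}[Proof of Theorem~\ref{Thm:Balls}]
Let $X\subset\CV$ be a non-empty set defined by upper bounds on any collection of submodular functions. Intersections of out-going balls have this form, since $\Bo(x,R)$ is defined by the inequalities $|\alpha|_z\le e^R|\alpha|_x$. By \eqref{Eq:Sigma}, $\sigma$ maps $X\times X\times[0,1]$ into $X$. So, for any $y\in X$, the homotopy $\sigma(\cdot,y,\cdot)$ contracts $X$ to $y$.

The last assertion follows by the usual topological proof of Helly's theorem. Suppose that it fails, and take a minimal subfamily with empty intersection. It has $k\ge3n-2$ members. By (F1), each ball is cut out of each simplex by finitely many linear inequalities, so $\CV$ has a triangulation in which these $k$ balls are subcomplexes. All their non-empty intersections are contractible. By the nerve theorem, their union is homotopy equivalent to the boundary of a $(k-1)$--simplex. It therefore has non-zero homology in degree $k-2\ge3n-4$. But a contractible complex of dimension $3n-4$ has no non-zero simplicial cycles in these degrees.
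\end{proof}

\section{Sharpness}\label{Sec:Sharp}

Let $\alpha_1,\dots,\alpha_n$ be a basis of $\F_n$, and put $\alpha_0=\alpha_1\cdots\alpha_n$. The proof of the next lemma is Whitehead's cut vertex argument \cite{Wh}.

\begin{lemma}\label{Lem:Filling}
For every $z\in\CV$, we have $\sum_{i=0}^n|\alpha_i|_z\ge2$.
\end{lemma}

\begin{proof}
The $n+1$ loops add up to zero in homology modulo $2$, so together they traverse each edge of $z$ an even number of times. It suffices to show that this number is positive.

Let $A$ be the cut of such an edge. Form the subtree $K_A$ of Lemma~\ref{Lem:Finite} in the Cayley tree of the basis, and let $o$ be a leaf of $K_A$, or its only vertex. For each direction at $o$ that is not in $K_A$, the ends in that direction lie entirely in $A$ or entirely in $A^c$. Both cases occur, by minimality of $K_A$ and because $A$ is a cut.

Join two directions at $o$ if the axis of a conjugate of some $\alpha_i$ uses both. The resulting Whitehead graph is a cycle of length $2n$, so it stays connected when one direction is removed. Hence one of these axes has one end in $A$ and the other in $A^c$. That is, $\ell_{\alpha_i}[A]>0$ for some $i$.
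\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Sharp}]
Choose $0<\varepsilon<e^{-D}$. Let $x$ and $y$ be roses of volume one with petals $\alpha_1,\dots,\alpha_n$. Give $\alpha_1$ length $\varepsilon$ in $x$ and length $\varepsilon e^D$ in $y$. In each rose, divide the remaining length equally among the other petals. These petals are shorter in $y$ than in $x$, so $d(x,y)=D$.

Let $\gamma$ be as in the statement, and add the inequalities \eqref{Eq:Chord} for $\alpha_0,\dots,\alpha_n$. The right sides add up to $2$, while the left sides add up to at least $2$ by Lemma~\ref{Lem:Filling}. So each of them is an equality. In particular
\[
|\alpha_1|_{\gamma(\theta)}=\varepsilon\,(1-\theta+\theta e^D).
\]
On the other hand, put $s=d(x,\gamma(\theta))$. Since $d(\gamma(\theta),y)=D-s$, we have
\[
\varepsilon e^D=|\alpha_1|_y\le e^{D-s}\,|\alpha_1|_{\gamma(\theta)}\le e^D\,|\alpha_1|_x=\varepsilon e^D.
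\]
Thus $|\alpha_1|_{\gamma(\theta)}=\varepsilon e^s$, and $e^s=1-\theta+\theta e^D$.
\end{proof}

\end{document}
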